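\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{case}{Case}

\newcommand{\RA}[1]{R\langle\hspace{-0.05cm}\langle #1\rangle\hspace{-0.05cm}\rangle}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\marked}{\mathbb{M}}
\newcommand{\orb}{\mathbb{O}}
\newcommand{\punct}{\mathbb{P}}
\newcommand{\surf}{(\Sigma,\marked,\orb)}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\premu}{\widetilde{\mu}}
\newcommand{\AStau}{(A(\tau),S(\tau,\xx))}
\newcommand{\unredAStau}{(\widehat{A}(\tau),\widehat{S}(\tau,\xx))}

\begin{document}

\title[SPs arising from surfaces with orbifold points: a short proof]{Species with potential arising from surfaces with orbifold points of order 2: a short proof that flips are mutations}
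\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Geuenich and Labardini-Fragoso that flipping a tagged triangulation of a surface with orbifold points of order 2 mutates its species with potential, up to the sign of one cycle. Pending arcs and self-folded triangles are treated alike, as vertices carrying a two-dimensional algebra. The potential is then given by one formula, and only three kinds of flips remain. The two popping theorems of the original proof become a single statement, which we prove for all triangulations at once from a grading and Euler's formula. For spheres, the argument needs only five points (marked or orbifold) instead of seven marked points.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Labardini-Fragoso \cite{L1,L4} attached a quiver with potential to each tagged triangulation of a marked surface \cite{FST}, and showed that flips correspond to the mutations of Derksen-Weyman-Zelevinsky \cite{DWZ}. Geuenich and Labardini-Fragoso \cite{GL1} did the same for the surfaces with orbifold points of Felikson-Shapiro-Tumarkin \cite{FeShTu}, with species with potential (SPs) in place of quivers with potential. The purpose of this paper is to give a short proof of their main result, \cite[Theorem 8.4]{GL1}. Our version (Theorem \ref{thm:main}) concerns the same SPs over the same fields, and has the same explicit rule for the scalars attached to the punctures. Its hypothesis on spheres is weaker. In particular it covers the sphere with five punctures, which is excluded from \cite[Theorem 8.1]{L4} as well.

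The proof in \cite{GL1} has two long parts. The first is an inspection of local configurations. Fifty gluings of puzzle pieces are reduced to the computations of \cite{L1} and fifteen further cases, and folded sides and pending arcs need nine more. The second part consists of two \emph{popping theorems}, one for self-folded triangles and one for orbifold points. As in \cite{L4}, each is proved by constructing a special triangulation, running a limit process on it, and transporting the result along a chain of flips. The sequel \cite{GL2}, which treats other weights on unpunctured and once-punctured closed surfaces, also proceeds case by case.

Two observations replace these parts. First, a pending arc and the two arcs of a self-folded triangle play the same role: each amounts to one side of a triangle, carrying a two-dimensional algebra $K$ over the ground field $F$. After a change of arrows, the potential depends on such a side only through one element $\theta\in K\setminus F$, and both popping theorems follow from the fact that adding a scalar to $\theta$ preserves the right-equivalence class. Second, suppose that a closed surface is cut into $n$ triangles with $m$ vertices. Then the arrows can be given integer degrees, possibly negative, so that every triangle has degree $m$ and every cycle around a vertex has degree $n$. Euler's formula gives $n>m$, and this inequality allows one to undo the change of $\theta$ degree by degree, on any triangulation.

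Several ingredients have antecedents. The permutations $f$ and $g$ below are Ladkani's \cite{Lad1}. Self-folded triangles are encoded by special vertices in the skewed-gentle presentations of \cite{GLS,QZ}, and pending arcs in the clannish presentations of \cite{BTL}. The computation for the flip in a quadrilateral is the one known for quivers, see \cite{L1}, \cite{Lad2} and \cite[Section 3]{GLM}. The work closest to Section \ref{sec:pops} is that of Geiss--Labardini-Fragoso--Schr\"oer \cite[Section 8]{GLS} and Geuenich--Labardini-Fragoso--Miranda-Olvera \cite{GLM}. They sort cycles by their $f$- and $g$-steps and remove them by substitutions of the kind used here, but they measure progress by path length, which requires triangulations with large valencies and no double arrows. Removing terms of high weighted degree is a classical device of singularity theory \cite{Arnold}; for determinacy of weighted-homogeneous potentials see \cite{HZ}. What we add is the grading just described, the translation invariance of $\theta$, and the resulting uniform treatment of flips.

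Apart from definitions and the elementary combinatorics of tagged triangulations, the only result we quote is the Splitting Theorem, which is needed to define both the SP of a triangulation and its mutations.

The plan is the following. Section \ref{sec:background} fixes notation, and Section \ref{sec:SPs} collects some general facts on SPs. Section \ref{sec:potential} writes the potential of \cite{GL1} as one formula. Section \ref{sec:pops} proves the translation invariance of $\theta$. Section \ref{sec:closed} treats the flips on closed surfaces, and Section \ref{sec:general} deduces the main result. Section \ref{sec:technical} contains the proof of a standard lemma, which we need in slightly greater generality than \cite{GL1} states it.

\section{Background}\label{sec:background}

\subsection{Surfaces with orbifold points and their tagged triangulations}

We use the terminology of \cite[Sections 2.1 and 4]{GL1}. Thus $\Sigma$ is a compact connected oriented surface, $\marked$ is a non-empty finite set of marked points meeting every boundary component, $\punct\subseteq\marked$ is the set of punctures, and $\orb$ is a finite set of interior orbifold points. We assume throughout that
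\begin{equation}\label{eq:hyp}
|\marked|+|\orb|\geq5\quad\text{if $\Sigma$ is a sphere}.
\end{equation}
In \cite{GL1} spheres are required to satisfy $|\marked|\geq7$.

Let $\tau$ be a tagged triangulation. Every orbifold point is an endpoint of exactly one arc of $\tau$, called \emph{pending}. Let $\punct_\tau$ be the set of punctures at which all ends of arcs of $\tau$ have the same tag. For $p\in\punct_\tau$ put $\epsilon_\tau(p)=1$ if this tag is plain and $\epsilon_\tau(p)=-1$ if it is a notch. At a puncture $r\notin\punct_\tau$ there are exactly two arcs, and they differ only in their tag at $r$. We call them a \emph{conjugate pair} and denote them by $r^+$ (plain at $r$) and $r^-$ (notched at $r$). Replacing each $r^-$ by the loop enclosing $r^+$ and forgetting all tags gives an ideal triangulation $\tau^\circ$, whose self-folded triangles correspond to the conjugate pairs.

For each $k\in\tau$ there is a unique tagged arc $k^*\neq k$ that completes $\tau\setminus\{k\}$ to a tagged triangulation, the \emph{flip} of $\tau$ at $k$. As vertices of species, $k$ and $k^*$ are identified.

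\subsection{Species with potential and their mutations}

Let $F$ be a field. If $\orb\neq\varnothing$ we assume, as in \cite{GL1}, that $E=F(v)$ is a Galois extension of degree 2 with $v^2=-1$; in particular $\operatorname{char}F\neq2$. If $\orb=\varnothing$, then $F$ is arbitrary.

Let $R=\prod_iF_i$ be a finite product of fields $F_i\in\{F,E\}$, with idempotents $e_i$. A \emph{species} is a finite-dimensional $R$-bimodule $A$ on which $F$ acts centrally and such that $e_iAe_i=0$ for all $i$. It is a direct sum of simple bimodules, each generated by an \emph{arrow} $\alpha\in e_iAe_j$, drawn $i\xleftarrow{\alpha}j$. If $F_i=F_j=E$, then $\alpha v=\pm v\alpha$. Otherwise $\alpha$ generates a copy of $F_i\otimes_FF_j$.

Let $\Lambda=\RA{A}$ be the complete tensor algebra and $\maxid$ its arrow ideal. An $R$-algebra homomorphism $\RA{A}\to\RA{A'}$ is the same as a bimodule map from $A$ to the arrow ideal of $\RA{A'}$, and it is invertible exactly when its linear part $A\to A'$ is. A \emph{potential} is an element $S\in\maxid$, always taken up to \emph{cyclic equivalence}, that is, modulo the closed span of the commutators. In particular, paths that are not closed count as zero. SPs $(A,S)$ and $(A',S')$ are \emph{right-equivalent}, written $(A,S)\cong(A',S')$, if an $R$-algebra isomorphism takes $S$ to $S'$. An SP is \emph{reduced} if $S\in\maxid^3$, and \emph{trivial} if $S$ is quadratic and its cyclic derivatives generate $A$.

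\begin{thm}[Splitting Theorem; {\cite[Theorem 4.6]{DWZ}, \cite[Theorem 3.16]{GL1}}]\label{thm:splitting}
Every SP is right-equivalent to the direct sum of a reduced SP and a trivial SP. The first summand, called the \emph{reduced part}, is unique up to right-equivalence.
\end{thm}

Let $k$ be a vertex lying on no 2-cycle. Let $\alpha$ run over the arrows in $Ae_k$ and $\beta$ over those in $e_kA$. The species $\premu_k(A)$ is obtained by replacing these arrows with reversed arrows $\alpha^*,\beta^*$ (keeping the sign in any relation $\alpha v=\pm v\alpha$), and adding the bimodule $Ae_k\otimes_{F_k}e_kA$, in which we write $[xy]$ for $x\otimes y$. The \emph{premutation} of $(A,S)$ is $\premu_k(A,S)=(\premu_k(A),[S]+\Delta_k)$. Here $[S]$ is obtained by rotating the cycles of $S$ so that they do not start at $k$ and bracketing each passage through $k$, and
\begin{equation}\label{eq:Delta}
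\Delta_k=\pi\Big(\sum_\alpha\alpha^*\alpha\Big)\,\pi\Big(\sum_\beta\beta\beta^*\Big),
\qquad
\pi(X)=\begin{cases}X&\text{if }F_k=F,\\ \frac12(X+v^{-1}Xv)&\text{if }F_k=E,\end{cases}
\end{equation}
where each factor $\alpha z\beta$ with $z\in F_k$ is read as $[\alpha z\beta]$. This is \cite[Definition 3.19]{GL1}, with $\Delta_k$ written as in \cite[Section 10.2]{GL1}. The \emph{mutation} $\mu_k(A,S)$ is the reduced part of $\premu_k(A,S)$.

\section{Some general facts about species with potential}\label{sec:SPs}

We write $(A,S)\approx(A',S')$ if the two SPs have right-equivalent reduced parts. The species is omitted when it is clear from the context.

\begin{lemma}\label{lemma:invariance}
Suppose that neither $A$ nor $A'$ has a 2-cycle through $k$. If $(A,S)\approx(A',S')$, then $\premu_k(A,S)\approx\premu_k(A',S')$.
\end{lemma}

This is the usual statement that mutation is well defined, except that 2-cycles away from $k$ are allowed. A proof is given in Section \ref{sec:technical}.

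\begin{defi}
Suppose that the vertices are partitioned into \emph{blocks}, each being a single vertex or a pair of vertices with field $F$. For a block $i$, let $e_i$ be the sum of its idempotents and let $K_i=e_iR$, which is $F$, $E$ or $F\times F$. For distinct blocks $i,j$, a \emph{free arrow} $i\xleftarrow{a}j$ is the generator $1\otimes1$ of a direct summand $K_i\otimes_FK_j$ of $A$.
\end{defi}

A free arrow may be sent by a homomorphism to any element of $e_i\maxid e_j$, just like an arrow of a quiver. It is a sum of arrows: one for each pair of vertices in $i\times j$, except that for $K_i=K_j=E$ there are two, one commuting and one anticommuting with $v$.

Suppose that $\{k\}$ is a block lying on no 2-cycle, and that $Ae_k$ and $e_kA$ are the direct sums of the bimodules generated by free arrows $a$ and $b$, respectively. Let $a^*$ be the sum of the $\alpha^*$ over the constituents $\alpha$ of $a$, and similarly for $b^*$. The new part of $\premu_k(A)$ is then freely generated by the $a^*$, the $b^*$ and the $[azb]$, where $z$ runs over any $F$-basis of $F_k$. If $\alpha\neq\alpha'$ are constituents of the same $a$, then $\alpha^*\alpha'$ is zero or anticommutes with $v$, so it is killed by $\pi$. The same holds for $b$. Hence we may use free arrows in \eqref{eq:Delta}, and we get
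\begin{equation}\label{eq:Delta-free}
\Delta_k=\sum_{a,b}[ab]b^*a^*\ \ \text{if }F_k=F,\qquad
\Delta_k=\frac12\sum_{a,b}\big([ab]b^*a^*+[avb]b^*v^{-1}a^*\big)\ \ \text{if }F_k=E.
\end{equation}

All reductions below are instances of the next lemma.

\begin{lemma}\label{lemma:elimination}
Let $A$ be obtained from $A'$ by adding free arrows $i\xleftarrow{\lambda}j\xleftarrow{c}i$. Let $\rho\in e_j\RA{A'}e_i$, and let $V(c)$ be a potential on $A$ not involving $\lambda$. Then
\[
\big(A,\ \lambda(c-\rho)+V(c)\big)\approx\big(A',\ V(\rho)\big).
\]
\end{lemma}

\begin{proof}
The automorphism $c\mapsto c+\rho$ gives $\lambda c+V(c+\rho)$. After rotating the cycles that contain $c$, this is $\lambda c+\nu c+V(\rho)$, where $\nu\in e_i\maxid e_j$ does not involve $\lambda$. The automorphism $\lambda\mapsto\lambda-\nu$ now gives $\lambda c+V(\rho)$. The potential $\lambda c$ is trivial, since it is the sum of the products of each constituent of $\lambda$ with the corresponding constituent of $c$. (The other products are not closed or anticommute with $v$, so they are cyclically equivalent to zero.)
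\end{proof}

\section{The species and the potential of a triangulation}\label{sec:potential}

Until Section \ref{sec:general}, $\Sigma$ has empty boundary. Let $\tau$ be a tagged triangulation. Its arcs are the vertices of the species, with field $E$ for pending arcs and $F$ for all others. We make each conjugate pair into a block, and every other arc into a block by itself. Pending arcs and conjugate pairs are the \emph{special} blocks, those with $\dim_FK_i=2$. The other blocks are \emph{ordinary}.

In $\tau^\circ$, erase the folded sides and replace each pending arc by a loop closely surrounding it. This gives a cell decomposition of $\Sigma$ with vertex set $\punct_\tau$. Its faces are one monogon for each special block, and a number of \emph{triangles}. The three sides of a triangle belong to three different blocks, since no self-folded triangles remain. Put
\[
m=|\punct_\tau|,\qquad n=\text{the number of triangles}.
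\]
If there are $s$ special blocks, then $m+s=|\marked|+|\orb|$ and $\chi(\Sigma)=m-\frac12(3n+s)+(n+s)$. So by \eqref{eq:hyp},
\begin{equation}\label{eq:euler}
n-m=|\marked|+|\orb|-2\chi(\Sigma)>0.
\end{equation}

Let $H$ be the set of the $3n$ sides of the triangles. An ordinary block has two sides and a special block has one. For $h\in H$ we write $e_h$ and $K_h$ for the idempotent and the algebra of its block. Let $fh$ be the side that follows $h$ counterclockwise in its triangle. Let $\iota$ be the involution that swaps the two sides of each ordinary block and fixes the special sides, and put $g=\iota f$. If we let $h$ stand for the corner between $h$ and $fh$, then $g$ moves each corner to the next one around the same puncture. Thus the $f$-orbits are the triangles and the $g$-orbits are the elements of $\punct_\tau$.

Every $g$-orbit contains an ordinary side. Otherwise it would be a triangle with three special sides, which forces $n=1$ and contradicts \eqref{eq:euler}.

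\begin{defi}\label{def:SP}
Let $\xx=(x_p)_{p\in\punct}$ be a tuple of non-zero elements of $F$. The species $\widehat A(\tau)=\bigoplus_{h\in H}K_h\otimes_FK_{fh}$ has one free arrow $a_h$ for each corner. Put
\[
(u_h,z_h)=\begin{cases}
(1,\,1)&\text{if $h$ is ordinary},\\
(1-v,\,1)&\text{if $h$ belongs to a pending arc},\\
(e_{r^-}-x_r^{-1}e_{r^+},\,e_{r^+})&\text{if $h$ belongs to the conjugate pair at $r$},
\end{cases}
\]
and
\begin{equation}\label{eq:potential}
\widehat S(\tau,\xx)=\sum_{\triangle}\ \prod_{h\in\triangle}u_ha_h\ +\ \sum_{p\in\punct_\tau}\epsilon_\tau(p)x_p\prod_{h\in p}z_ha_h,
\end{equation}
where the products are taken along the $f$-orbits and the $g$-orbits, in their cyclic order. The SP $\AStau$ is the reduced part of $\unredAStau$.
\end{defi}

\begin{remark}
This is the SP of \cite[Definitions 5.1--5.4 and 5.6]{GL1}, as one sees by multiplying out. In the first sum, choosing the summand $e_{r^-}$ at every conjugate pair gives the terms called $\widehat S^\triangle$ there. For a triangle with two pending arcs this uses
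\[
(1-v)(\alpha+\delta)(1-v)=2v^{-1}\alpha+2\delta,\qquad\text{where }\alpha v=v\alpha,\ \ \delta v=-v\delta.
\]
The rest of the first sum consists of the terms $\widehat U^\triangle$ and the terms $\widehat S^r$ with $r\notin\punct_\tau$. The second sum consists of the terms $\epsilon_\tau(p)\widehat S^p$ with $p\in\punct_\tau$, which pass through folded sides and skip the enclosing loops.
\end{remark}

Each $u_h$ is invertible in $K_h$. The change of arrows $a_h\mapsto u_h^{-1}a_h$ brings \eqref{eq:potential} to its \emph{normal form}
\begin{equation}\label{eq:normal}
S=T+\sum_{p\in\punct_\tau}\xi_pC_p,\qquad T=\sum_\triangle\prod_{h\in\triangle}a_h,\qquad C_p=\prod_{h\in p}\theta_ha_h.
\end{equation}
Here $\xi_p=\epsilon_\tau(p)x_p$, and $\theta_h=z_hu_h^{-1}$ equals
\begin{equation}\label{eq:theta}
1\ \ \text{(ordinary side)},\qquad \tfrac12(1+v)\ \ \text{(pending arc)},\qquad -x_re_{r^+}\ \ \text{(conjugate pair at $r$)}.
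\end{equation}

\section{Pops}\label{sec:pops}

\begin{lemma}\label{lemma:flow}
Let $G$ be an abelian group. Attach an element of $G$ to each triangle and to each $p\in\punct_\tau$, so that the total over the triangles equals the total over $\punct_\tau$. Then there is a function $w:H\to G$ whose sum over each $f$-orbit and each $g$-orbit is the attached element.
\end{lemma}

\begin{proof}
Consider the bipartite graph in which each $h\in H$ is an edge joining its $f$-orbit to its $g$-orbit. It is connected because $\Sigma$ is. Put $w=0$ outside a spanning tree. On the tree, remove leaves one at a time, each time choosing $w$ on the removed edge so that the condition at the leaf holds. The condition at the last vertex follows from the equality of the totals.
\end{proof}

\begin{thm}\label{thm:pop}
Let $S$ be any potential of the form \eqref{eq:normal}, with $\xi_p\in F^\times$, $\theta_h=1$ for ordinary $h$, and $\theta_h\in K_h\setminus F$ for special $h$. Let $h_0$ be a special side and $t\in F$. Then replacing $\theta_{h_0}$ by $\theta_{h_0}+t$ does not change the right-equivalence class of $S$.
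\end{thm}

\begin{proof}
\emph{Words.} Call $t_1a_{h_1}\cdots t_\ell a_{h_\ell}$ a \emph{word} if for every $j$ modulo $\ell$ we have either
\[
h_j=fh_{j-1},\ t_j=1\quad\text{(an \emph{$f$-step})}\qquad\text{or}\qquad h_j=gh_{j-1},\ t_j=\theta_{h_j}\quad\text{(a \emph{$g$-step})}.
\]
At an ordinary block these are the two ways of continuing a path. At a special block they correspond to the basis $1,\theta_h$ of $K_h$. Hence every cycle is cyclically equivalent to an $F$-linear combination of words in the same $a_h$. Up to rotation, a word without $f$-steps is a power of some $C_p$, and a word with an $f$-step has the form $\rho\,a_{fh}a_{f^2h}$ with $\rho\in e_h\Lambda e_{fh}\subseteq\maxid$.

\emph{The grading.} By Lemma \ref{lemma:flow} there is a function $w:H\to\mathbb Z$ with sum $m$ over each of the $n$ triangles and sum $n$ over each of the $m$ punctures in $\punct_\tau$. Give $a_h$ degree $w(h)$ and $R$ degree $0$. By \eqref{eq:euler},
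\[
\deg T=m<n=\deg C_p\qquad\text{for all }p.
\]
Let $\Lambda_{\geq d}$ be the closed span of the paths of degree at least $d$. As $w$ is bounded, for each $\ell$ we have $\Lambda_{\geq d}\subseteq\maxid^\ell$ once $d$ is large.

For $\delta>0$, say that an $R$-algebra endomorphism $\varphi$ \emph{has order $\delta$} if $\varphi(a_h)-a_h\in\Lambda_{\geq w(h)+\delta}$ for all $h$. Such a $\varphi$ is an automorphism, because its linear part is unipotent. If $X\in\Lambda_{\geq d}$, then $\varphi(X)-X\in\Lambda_{\geq d+\delta}$, and the terms of $\varphi(X)$ in which two or more factors have been altered lie in $\Lambda_{\geq d+2\delta}$.

\emph{The induction.} Let $d\geq n$ and $Z\in\Lambda_{\geq d}$, and expand the degree-$d$ part of $Z$ in words. If $d=n$, assume that all these words have an $f$-step. We construct an automorphism $\varphi_d$ of order $\max(1,d-n)$ that takes $S+Z$ to $S+Z'$ with $Z'\in\Lambda_{\geq d+1}$. We calculate modulo $\Lambda_{\geq d+1}$, so that automorphisms of positive order fix $Z$.

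We first remove the words without $f$-steps. There is at most one such term $\gamma C_p^N$ for each $p$, and it has $N=d/n\geq2$. Choose an ordinary side $h\in p$, rotate $C_p$ so that it begins with $a_h$, and put $h'=f^{-1}h$. The substitution
\[
a_h\mapsto Ua_h,\qquad a_{h'}\mapsto a_{h'}U^{-1},\qquad\text{where }U=1-\gamma\xi_p^{-1}C_p^{N-1},
\]
has order $d-n$ and fixes $T$. Each of $a_h$ and $a_{h'}$ occurs exactly once in $\sum_q\xi_qC_q$, and $n+2(d-n)>d$. So this sum changes by two terms. The first is $-\gamma C_p^N$. The second is a multiple of the word obtained by inserting $C_p^{N-1}$ after $a_{h'}$ in the cycle $C_q$ containing $a_{h'}$, and this word has the $f$-step $a_{h'}a_h$.

After doing this for every $p$, the degree-$d$ part of $Z$ has the form $\sum_h\rho_ha_{fh}a_{f^2h}$, with $\rho_h\in e_h\maxid e_{fh}$ of degree $w(h)+d-m$. The substitution $a_h\mapsto a_h-\rho_h$, for all $h\in H$, has order $d-m$. It subtracts exactly this sum from $T$, because $m+2(d-m)>d$. It fixes every $C_p$, because $n+(d-m)>d$. This completes the construction of $\varphi_d$.

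\emph{Conclusion.} Replacing $\theta_{h_0}$ by $\theta_{h_0}+t$ adds to $S$ a multiple $Z$ of one word: the cycle $C_p$ containing $a_{h_0}$, with $\theta_{h_0}$ replaced by $1$. This word has degree $n$ and has an $f$-step, so we can apply $\varphi_n,\varphi_{n+1},\ldots$ in turn. Their orders tend to infinity. Hence the composites $\varphi_d\cdots\varphi_n$ converge $\maxid$-adically to an endomorphism $\varphi$, which has positive order and is therefore an automorphism. The remainders tend to zero, so $\varphi(S+Z)$ is cyclically equivalent to $S$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Let $\theta\mapsto\bar\theta$ be the non-trivial $F$-automorphism of $K_{h_0}$. In normal form, both popped potentials of \cite[Section 6]{GL1} are obtained by replacing $\theta=\theta_{h_0}$ with $-\bar\theta$. So the two popping theorems are the case $t=-(\theta+\bar\theta)$ of Theorem \ref{thm:pop}.
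\item Negative degrees cannot always be avoided. If a puncture has only two corners and $n>2m$, then one of them has degree greater than $m$, so some other corner of its triangle has negative degree.
\end{enumerate}
\end{remark}

\section{Empty boundary: the three kinds of flips}\label{sec:closed}

\begin{thm}\label{thm:closed}
Let $\Sigma$ have empty boundary, and let $\sigma$ be the flip of $\tau$ at $k$. Then $A(\tau)$ has no 2-cycle through $k$, and $\mu_k\AStau\cong(A(\sigma),S(\sigma,\yy))$. Here $\yy=\xx$ if $k$ is not pending. If $k$ is pending, $\yy$ is obtained from $\xx$ by changing the sign at the puncture lying on $k^*$.
\end{thm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8,every node/.style={font=\small}]
\foreach \y in {0,-3.4}{
 \begin{scope}[shift={(0,\y)}]
  \draw (-1.3,0)--node[below left]{$i$}(0,-1)--node[below right]{$j'$}(1.3,0)
   --node[above right]{$i'$}(0,1)--node[above left]{$j$}(-1.3,0);
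 \end{scope}
 \foreach \x in {4.5,9}{
  \begin{scope}[shift={(\x,\y)}]
   \draw (0,0) circle (1);
   \fill (0,-1) circle (2pt); \node[below] at (0,-1){$p$};
   \fill (0,1) circle (2pt); \node[above] at (0,1){$q$};
   \node[left] at (-1,0){$i$}; \node[right] at (1,0){$j$};
  \end{scope}}
 \node at (4.5,\y){$\times$};
 \fill (9,\y) circle (2pt); \node[left] at (9,\y){$r$};
}
\node at (-2.5,0){$\tau$}; \node at (-2.5,-3.4){$\sigma$};
\draw (0,-1)--node[right]{$k$}(0,1);
\draw (-1.3,-3.4)--node[above]{$k^*$}(1.3,-3.4);
\draw (4.5,-1)--node[right]{$k$}(4.5,0);
\draw (4.5,-2.4)--node[right]{$k^*$}(4.5,-3.4);
\draw (9,-1) to[bend left=35] node[left]{$k$} (9,0);
\draw (9,-1) to[bend right=35] node[right]{$l$} (9,0);
\draw (9,-4.4)--node[right]{$l$}(9,-3.4)--node[right]{$k^*$}(9,-2.4);
\end{tikzpicture}
\caption{Cases \ref{case:quad}, \ref{case:pending} and \ref{case:pair}. The outer sides may be special, and corners may coincide in $\Sigma$. On the right, $k$ and $l$ have opposite tags at $r$.}\label{fig:flips}
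\end{figure}

\begin{proof}
By Lemma \ref{lemma:invariance}, it is enough to find an SP $X\approx\unredAStau$ with no 2-cycle through $k$ such that $\premu_k(X)\approx(\widehat A(\sigma),\widehat S(\sigma,\yy))$. We use the normal forms \eqref{eq:normal} and formula \eqref{eq:Delta-free}. All named arrows are free. In each case $W$ denotes the sum of the terms of the normal form of $\tau$ other than the triangles adjacent to $k$. Its displayed arguments are the only expressions through which the arrows of those triangles enter it. See Figure \ref{fig:flips}.

\begin{case}\label{case:quad}
\emph{The arc $k$ is ordinary, and neither of its endpoints has exactly two corners.} The two triangles adjacent to $k$ give
\[
i\xleftarrow{a}k\xleftarrow{b}j\xleftarrow{c}i,\qquad i'\xleftarrow{a'}k\xleftarrow{b'}j'\xleftarrow{c'}i'.
\]
We have $i\neq j$ and $i'\neq j'$. Also $i\neq j'$ and $i'\neq j$, since otherwise $ab'$ or $a'b$ would be the entire cycle around an endpoint of $k$. So there is no 2-cycle through $k$. The normal form is $abc+a'b'c'+W(ab',a'b,c,c')$, and its premutation is
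\[
[ab](c+b^*a^*)+[a'b'](c'+b'^*a'^*)+[ab']b'^*a^*+[a'b]b^*a'^*+W([ab'],[a'b],c,c').
\]
Apply Lemma \ref{lemma:elimination} twice, and then change the signs of $a^*$ and $b'^*$. The result is
\[
[ab']b'^*a^*+[a'b]b^*a'^*+W([ab'],[a'b],b^*a^*,b'^*a'^*).
\]
The flip replaces $k$ by the other diagonal of the quadrilateral, and does not change $\punct_\tau$, $\epsilon_\tau$ or the special blocks. So this is the normal form of $\widehat S(\sigma,\xx)$.
\end{case}

\begin{case}\label{case:pending}
\emph{The arc $k$ is pending.} Its triangle gives $i\xleftarrow{a}k\xleftarrow{b}j\xleftarrow{c}i$ with $i\neq j$, so there is no 2-cycle through $k$. The sides $i$ and $j$ bound a digon, and the flip moves the base of the pending arc from one corner $p$ of this digon to the other corner $q$. The normal form is $abc+W(a\theta b,c)$, where $\theta=\frac12(1+v)$.

We take $[ab]$ and $[a\theta b]$ as the composite free arrows. Since $[avb]=2[a\theta b]-[ab]$, the change of arrows $a^*\mapsto va^*$ turns $\Delta_k$ into $[a\theta b]b^*a^*-[ab]b^*(1-\theta)a^*$. The premutation becomes
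\[
[ab]\big(c-b^*(1-\theta)a^*\big)+[a\theta b]b^*a^*+W([a\theta b],c).
\]
Lemma \ref{lemma:elimination} reduces this to the left-hand side of
\[
[a\theta b]b^*a^*+W\big([a\theta b],\,b^*(1-\theta)a^*\big)\ \cong\ [a\theta b]b^*a^*+W\big([a\theta b],\,-b^*\theta a^*\big),
\]
and the right-equivalence holds by Theorem \ref{thm:pop} applied to $\sigma$. The second argument of $W$ occurs exactly once, in the cycle around $q$. Hence the right-hand side is the normal form of $\widehat S(\sigma,\yy)$.
\end{case}

\begin{case}\label{case:pair}
\emph{The arc $k$ belongs to a conjugate pair, or it is ordinary and has an endpoint with exactly two corners.} These are the two directions of one move in a digon with a puncture $r$. The move exchanges a conjugate pair $\{k,l\}$ at $r$ with two arcs $k^*,l$ that join $r$ to the two corners and have the same tag at $r$. (The sides $i,j$ of the digon are different blocks, for otherwise $\Sigma$ would be a sphere with three punctures.) Let $\tau$ be the triangulation containing the pair and $\sigma$ the other one. We treat both directions.

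Put $\eta=\epsilon_\sigma(r)x_r$. The normal form for $\tau$ is $abc+W(a\theta b,c)$, where $i\xleftarrow{a}\{k,l\}\xleftarrow{b}j\xleftarrow{c}i$ and $\theta=-x_re_{r^+}$. If $l=r^+$, then $\theta=-\eta e_l$. If $l=r^-$, then $\theta+x_r=-\eta e_l$. By Theorem \ref{thm:pop} we may take $\theta=-\eta e_l$ in both cases.

Now regard $k$ and $l$ as separate blocks, with free arrows $a_1=ae_k$, $a_2=ae_l$, $b_1=e_kb$ and $b_2=e_lb$. Rescaling $a_2$ by $-\eta^{-1}$ gives
\begin{equation}\label{eq:pair-side}
\widehat S(\tau,\xx)\cong a_1b_1c+V(c),\qquad\text{where }V(c)=-\eta^{-1}a_2b_2c+W(a_2b_2,c).
\end{equation}
Name the arrows of the two triangles of $\sigma$ inside the digon as follows:
\[
i\xleftarrow{a_2}l\xleftarrow{s}k^*\xleftarrow{a_1^*}i,\qquad j\xleftarrow{b_1^*}k^*\xleftarrow{s'}l\xleftarrow{b_2}j.
\]
The cycle around $r$ is $ss'$. So Lemma \ref{lemma:elimination}, applied to the free arrows $\eta s$ and $s'$, gives
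\begin{equation}\label{eq:digon-side}
\widehat S(\sigma,\xx)\cong\eta s\,(s'+\eta^{-1}a_1^*a_2)+b_1^*s'b_2+W(a_2b_2,b_1^*a_1^*)\approx V(b_1^*a_1^*).
\end{equation}
Since $i\neq j$, the SPs $a_1b_1c+V(c)$ and $V(b_1^*a_1^*)$ have no 2-cycles through $k$ and $k^*$, respectively. The premutation of the first is
\[
[a_1b_1](c+b_1^*a_1^*)+V(c)\approx V(-b_1^*a_1^*)\cong V(b_1^*a_1^*),
\]
by Lemma \ref{lemma:elimination} again. The premutation of the second is $V([b_1^*a_1^*])+[b_1^*a_1^*]a_1^{**}b_1^{**}$, which is $a_1b_1c+V(c)$ with the arrows renamed. In view of \eqref{eq:pair-side} and \eqref{eq:digon-side}, this settles both directions.
\end{case}

Every arc is ordinary, pending or a member of a conjugate pair, so the three cases cover all flips.
\end{proof}

\section{From closed surfaces to arbitrary ones}\label{sec:general}

When $\Sigma$ has boundary, the SP of \cite{GL1} is still given by Definition \ref{def:SP}, with two provisos. One omits the $a_h$ for which $h$ or $fh$ is a boundary segment, and the sums in \eqref{eq:potential} run only over interior triangles and punctures. We pass to this case by capping the boundary, as in \cite{L1,L4,GL1}.

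\begin{thm}\label{thm:main}
Let $\surf$ be a surface with marked points and orbifold points of order 2 satisfying \eqref{eq:hyp}, and let $\xx=(x_p)_{p\in\punct}$ be a tuple of non-zero elements of $F$. Let $\tau$ be a tagged triangulation and $\sigma$ its flip at $k\in\tau$. Then $A(\tau)$ is 2-acyclic, and
\[
\mu_k\AStau\quad\text{is right-equivalent to}\quad(A(\sigma),S(\sigma,\yy)).
\]
Here $\yy=\xx$, unless $\Sigma$ has empty boundary and $k$ is pending, in which case $\yy$ is obtained from $\xx$ by changing the sign at the puncture lying on $k^*$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:closed} we may assume that $\partial\Sigma\neq\varnothing$. We may also assume that $|\tau|\geq2$, since otherwise there are no arrows. Glue a disc with four interior punctures to each boundary component. The resulting closed surface satisfies \eqref{eq:hyp}. Adding to $\tau$ the boundary segments and a triangulation of each disc gives a tagged triangulation $\tau'$. As $|\tau|\geq2$, the boundary segments are distinct ordinary arcs of $\tau'$. The flip $\sigma'$ of $\tau'$ at $k$ arises from $\sigma$ in the same way. Extend $\xx$ to a tuple $\xx'$ of non-zero scalars. Theorem \ref{thm:closed} shows that $A(\tau')$ is 2-acyclic and that
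\begin{equation}\label{eq:capped}
\mu_k(A(\tau'),S(\tau',\xx'))\cong(A(\sigma'),S(\sigma',\yy')),
\end{equation}
where $\yy'$ differs from $\xx'$ at most by the sign at one point $q\in\punct_{\sigma'}$.

If $q$ is a puncture of $\Sigma$, choose a marked point $p_0\in\partial\Sigma$. Lemma \ref{lemma:flow} for $\sigma'$ and $G=\{\pm1\}$ gives signs $w(h)$ whose product is $-1$ around $q$ and around $p_0$, and $1$ over all other $f$- and $g$-orbits. The change of arrows $a_h\mapsto w(h)a_h$ moves the sign from $q$ to $p_0$. So we may assume that $\yy'$ extends $\xx$.

Finally, \emph{restrict} to $\tau$, that is, factor out the closed ideal generated by the idempotents of the added arcs. Restriction preserves right-equivalences, direct sums, reduced SPs and trivial SPs (a trivial SP is a direct sum of trivial SPs, each supported on two vertices). Therefore it commutes with taking reduced parts. By \eqref{eq:Delta} it also commutes with $\premu_k$. Every term of \eqref{eq:potential} for $\tau'$ that does not come from an interior triangle or a puncture of $\Sigma$ passes through an added arc, and likewise for $\sigma'$. Hence the unreduced SPs of $(\tau',\xx')$ and $(\sigma',\yy')$ restrict to those of $(\tau,\xx)$ and $(\sigma,\xx)$. Restricting \eqref{eq:capped} proves the theorem.
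\end{proof}

Induction on the length of a mutation sequence gives the following.

\begin{coro}
Under the hypotheses of Theorem \ref{thm:main}, the SP $\AStau$ is non-degenerate: it remains 2-acyclic after every finite sequence of mutations.
\end{coro}

\section{Proof of Lemma \ref{lemma:invariance}}\label{sec:technical}

The argument is a coordinate-free form of the proof of \cite[Theorem 5.2]{DWZ}; compare \cite[Theorem 3.21]{GL1} and \cite{Nguefack}. Put $e=e_k$ and $\widetilde\Lambda=\RA{\premu_k(A)}$, and let
\[
\Gamma=(1-e)\Lambda(1-e),\qquad N=(1-e)\Lambda e=\Gamma\otimes_RAe,\qquad M=e\Lambda(1-e)=eA\otimes_R\Gamma.
\]
Bracketing identifies $\Gamma$ with the closed subalgebra of $\widetilde\Lambda$ generated by $(1-e)R$ and the unstarred arrows.

A left $F_i$-basis of $e_iAe$ is formed by its arrows $\alpha$, together with the elements $\alpha v$ when $(F_i,F_k)=(F,E)$. In the latter case the dual basis satisfies $(\alpha v)^\vee=v^{-1}\alpha^\vee$, and we identify $\alpha^*$ with $2\alpha^\vee$. In all other cases we identify $\alpha^*$ with $\alpha^\vee$. This identifies $N^\vee=\operatorname{Hom}_\Gamma(N,\Gamma)$ with $\sum_\alpha F_k\alpha^*\Gamma\subseteq\widetilde\Lambda$. It also turns $\pi(\sum\alpha^*\alpha)$ into the sum of $x^\vee\otimes x$ over all basis elements $x$, which is the identity in $N^\vee\otimes_\Gamma N=\operatorname{End}_\Gamma(N)$. Symmetrically, $M^\vee=\operatorname{Hom}_\Gamma(M,\Gamma)$ embeds in $\widetilde\Lambda$, and $\pi(\sum\beta\beta^*)$ is the identity of $M$. By \eqref{eq:Delta}, $\Delta_k$ is thus the image of $\mathrm{id}_N\otimes\mathrm{id}_M$ under
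\[
(N^\vee\otimes_\Gamma N)\otimes_{F_k}(M\otimes_\Gamma M^\vee)\longrightarrow\widetilde\Lambda,\qquad \nu\otimes x\otimes y\otimes\nu'\longmapsto\nu[xy]\nu'.
\]

A right-equivalence $\varphi:(A,S)\to(A',S')$ maps $\Gamma$, $N$ and $M$ isomorphically to their counterparts for $A'$, compatibly with multiplication. It therefore induces isomorphisms on $N^\vee$ and $M^\vee$. Since $\Gamma$, $N^\vee$ and $M^\vee$ contain all the arrows of $\premu_k(A)$, these maps extend to an $R$-algebra homomorphism $\widetilde\Lambda\to\RA{\premu_k(A')}$. The same construction applied to $\varphi^{-1}$ gives its inverse. This isomorphism takes $[S]$ to $[\varphi(S)]$, and it takes $\Delta_k$ to its counterpart by the description above. So premutation respects right-equivalence.

Now use Theorem \ref{thm:splitting} to write $(A,S)\cong X\oplus Y$, with $X$ reduced and $Y$ trivial. Every arrow of $Y$ lies on a 2-cycle, so none is incident to $k$. Hence $\premu_k(A,S)\cong\premu_k(X)\oplus Y\approx\premu_k(X)$. If $(A',S')\approx(A,S)$, then $\premu_k(A',S')\approx\premu_k(X)$ for the same reason. \qed

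\end{document}
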